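\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{A bound state below the pair-breaking threshold in the spin response of strongly interacting Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the absorption of energy by a superfluid Fermi gas from a vector potential that acts oppositely on the two spin components. Mean-field theory predicts a divergence at twice the gap whenever the chemical potential is positive. Working to leading order in the inverse number of flavours, we show that at every such coupling, unitarity included, the divergence is replaced by an undamped spin-triplet bound state below the threshold. We calculate its binding energy, its oscillator strength and the shape of the continuum. The bound state also exists in the two-component unitary gas near four and near two dimensions.
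\end{abstract}

\maketitle

\section{Introduction}

Ultracold Fermi gases allow pairing to be followed continuously from the Bardeen-Cooper-Schrieffer (BCS) limit, through unitarity, to a Bose-Einstein condensate (BEC) of molecules \cite{giorgini}. Light-induced gauge potentials \cite{dalibard} give a direct way to act on the pairs, since they can push the two members of a pair in opposite directions.

Edge and Cooper \cite{edge} calculated the spin current driven by such a potential in BCS theory. They found a polarisability proportional to $\Delta^{-2}$ at low frequency and an inverse square root divergence at $\omega=2\Delta$, where $\Delta$ is the gap. Sekino, Tajima and Uchino \cite{sekino} studied the equivalent optical spin conductivity across the crossover, again in mean-field theory, and found the same divergence for all chemical potentials $\mu>0$. Strong-coupling calculations exist for the normal phase \cite{enss}.

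The mean-field results neglect the interaction between the two quasiparticles that the probe creates. Residual interactions are known to produce excitons in superconductors \cite{bardasis,vaks,grankin} and bound pairs of rotons in helium \cite{rotons}. The work closest to ours is that of Kolomeitsev and Voskresensky \cite{kv}. They showed in Fermi liquid theory that the $p$-wave spin interaction removes the threshold singularity and, if attractive, produces a spin exciton. They found attraction in the dilute limit. Their theory requires $\Delta$ to be much smaller than the Fermi energy $E_F$, and away from the dilute limit it depends on estimated Landau parameters, which for neutron matter left even the sign of the coupling uncertain. To our knowledge it has remained open whether the exciton exists at strong coupling.

Here we address this question with two expansions that assume neither weak interactions nor a small gap. For a gas with a large number $\cN$ of flavours we calculate the quasiparticle interaction microscopically, and prove that its $p$-wave part is attractive for every $\mu/\Delta>0$. For the two-component unitary gas in $4-\epsilon$ dimensions we prove that the leading-order problem has a bound state. The physical unitary gas, with $\cN=1$ in three dimensions, has no small parameter, and the numbers we quote for it are extrapolations.

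Section~\ref{sec:threshold} relates the line shape to a single coupling constant, which Sec.~\ref{sec:crossover} determines across the crossover. Section~\ref{sec:unitary} treats the two-component unitary gas. We discuss experimental signatures in Sec.~\ref{sec:exp} and conclude in Sec.~\ref{sec:concl}.

\section{Effect of quasiparticle interactions near threshold}
\label{sec:threshold}

\subsection{Response function}

We take $\hbar=1$ and zero temperature, and consider $N$ atoms in a volume $\cV$ with Hamiltonian
\begin{align}
H=\int\dif^3r\Big[&\sum_{i\sigma}c^\dagger_{i\sigma}\Big(\frac{(\hat{\bm p}-\bm A_\sigma)^2}{2m}-\mu\Big)c_{i\sigma}\nn\\
&+\frac{V}{\cN}\sum_{ij}c^\dagger_{i\ua}c^\dagger_{i\da}c_{j\da}c_{j\ua}\Big].
\end{align}
The flavour indices run from $1$ to $\cN$, and the contact attraction $V$ is renormalised in favour of the scattering length $a_s$. Mean-field theory is exact for $\cN\to\infty$, and its corrections form a series in $1/\cN$ \cite{largeN}.

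As in Ref.~\cite{edge}, a uniform field $\Delta A=A_\ua-A_\da$ along $z$ drives a spin current $\Delta J=J_\ua-J_\da=\chi(\omega)\Delta A$. We use the time dependence $e^{-\mi\omega t}$. The spin conductivity of Ref.~\cite{sekino} has real part $\mathrm{Im}\,\chi/2\omega$, and the $f$-sum rule reads
\begin{equation}
\frac2\pi\int_0^\infty\frac{\dif\omega}{\omega}\,\mathrm{Im}\,\chi(\omega)=\frac{N}{2m}.
\label{sumrule}
\end{equation}

The quasiparticle energy is $E_k=(\xi_k^2+\Delta^2)^{1/2}$, with $\xi_k=k^2/2m-\mu$. Acting on the BCS state, the spin current creates a pair $(\bm k\ua,-\bm k\da)$ with amplitude $j(\bm k)=k_z\Delta/mE_k$. This is a spin triplet with angular momentum $l=1$. The perturbation is $-\frac12\Delta A\,\Delta J$, so the resonant part of the response is
\begin{equation}
\chi(\omega)=\frac{\cN\cV}{2}\av{j\left|(H_2-\omega-\mi0)^{-1}\right|j},
\label{resolvent}
\end{equation}
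where
\begin{equation}
H_2\psi(\bm k)=2E_k\psi(\bm k)+\int\frac{\dif^3k'}{(2\pi)^3}U(\bm k,\bm k')\psi(\bm k').
\label{H2}
\end{equation}
Mean-field theory sets the interaction $U$ to zero. We derive $U$, and justify the use of Eq.~(\ref{H2}), in Sec.~\ref{sec:induced}.

\subsection{Line shape}

For $\mu>0$ the minimum of $E_k$ lies on the sphere $k=k_\mu=\sqrt{2m\mu}$. The radial motion is then one-dimensional, as it is for two rotons \cite{rotons}. Let $\varrho=mk_\mu/2\pi^2$ and $\delta=2\Delta-\omega-\mi0$. For small $\delta$ each free propagation of the pair gives a factor
\begin{equation}
\varrho\int\frac{\dif\xi}{\xi^2/\Delta+\delta}=\pi\varrho\sqrt{\frac{\Delta}{\delta}} .
\label{bubble}
\end{equation}
The integral is dominated by $|\xi|\sim|\delta\Delta|^{1/2}$, so a weak interaction may be evaluated on the sphere. There it depends only on the scattering angle $\theta$. We define the couplings
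\begin{equation}
\lambda_l=-2\varrho\av{U(\theta)P_l(\cos\theta)},\qquad \lambda\equiv\lambda_1,
\label{lambda_l}
\end{equation}
where the brackets denote the angular average.

The Born series for Eq.~(\ref{resolvent}) is now geometric, with ratio $(\pi\lambda/2)\sqrt{\Delta/\delta}$. Its sum is
\begin{equation}
\chi(\omega)=\frac{\pi N_\mu}{4m}\,\frac{1}{\sqrt{\delta/\Delta}-\pi\lambda/2},
\label{lineshape}
\end{equation}
with $N_\mu=\cN\cV k_\mu^3/3\pi^2=N(k_\mu/k_F)^3$. Setting $\lambda=0$ gives the divergence of Refs.~\cite{edge,sekino}, including the prefactor in Eq.~(8) of Ref.~\cite{sekino}.

For $\lambda>0$ there is a pole at $\omega_x=2\Delta-E_b$. The binding energy, and the fraction $Z$ of the sum rule (\ref{sumrule}) carried by the pole, are
\begin{equation}
E_b=\frac{\pi^2}{4}\lambda^2\Delta,\qquad Z=\frac{\pi^2}{2}\lambda\Big(\frac{k_\mu}{k_F}\Big)^3 .
\label{EbZ}
\end{equation}
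Above threshold,
\begin{equation}
\mathrm{Im}\,\chi=\frac{\pi N_\mu}{4m}\,\frac{\sqrt{\Delta(\omega-2\Delta)}}{\omega-2\Delta+E_b}.
\label{continuum}
\end{equation}
The continuum therefore vanishes at $2\Delta$ and has a finite maximum at $2\Delta+E_b$. For $\lambda<0$ it has the same form but there is no pole. This structure is familiar from Refs.~\cite{rotons,kv}. The problem at strong coupling is to find $\lambda$.

\section{Effect of pair fluctuations in the crossover}
\label{sec:crossover}

\subsection{Induced interaction}
\label{sec:induced}

We fix $\mu/\Delta>0$ and let $\cN$ be large. The interaction is decoupled by a pair field $\Delta+\eta_1+\mi\eta_2$. Its amplitude and phase fluctuations couple to the Nambu spinors $(c_{i\ua},c^\dagger_{i\da})$ through $\eta_1\tau_1-\eta_2\tau_2$, where $\tau_a$ are Pauli matrices. Every propagator of $\eta$ carries a factor $1/\cN$, and every fermion loop a factor $\cN$.

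The pair field is a singlet, so a loop with a single spin-current vertex vanishes. Both current vertices must lie on the same loop, and the two quasiparticles cannot annihilate into $\eta$. At generic frequencies the mean-field bubble dominates. Near threshold, however, each intermediate two-quasiparticle state supplies the large factor (\ref{bubble}). For $|\delta|\sim\Delta/\cN^2$ this compensates the factor $1/\cN$ of one exchanged propagator, and all ladders are of the same order.

The remaining diagrams are of two kinds. First, self-energy insertions change the gap, the position and curvature of the minimum, and the residue, by relative amounts of order $1/\cN$. A quasiparticle near the minimum is slower than sound and remains undamped \cite{vanloon}. The shift of the gap is larger than $E_b$, so in $\delta$ and $\omega_x$ the symbol $\Delta$ must be read as the true quasiparticle gap. Elsewhere its mean-field value suffices.

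Second, there are corrections to the rung and to the current vertex that contain no intermediate two-quasiparticle state. They include crossed exchanges and virtual states with four quasiparticles. They lack the enhancement (\ref{bubble}), and change $\lambda$ and the prefactor of Eq.~(\ref{lineshape}) only at relative order $1/\cN$.

It remains to evaluate one rung. In the enhanced region $|\xi|\sim\Delta/\cN$, the energy transfer is of order $\Delta/\cN^2$, and the momentum transfer is $q=2k_\mu\sin(\theta/2)$. The exchange is thus static, and the mixed amplitude-phase propagator, which is odd in frequency, drops out. In terms of the usual coherence factors, the amplitude and phase vertices have magnitudes
\begin{align}
u_kv_{k'}+v_ku_{k'}&\simeq1,\nn\\
|u_kv_{k'}-v_ku_{k'}|&\simeq\frac{|\xi_k-\xi_{k'}|}{2\Delta}.
\label{vertices}
\end{align}
The phase propagator grows as $1/\cN q^2$ at small $q$, but $|\xi_k-\xi_{k'}|\lesssim k_\mu q/m$. Phase exchange is therefore bounded by a constant times $1/\cN$, and reaches this size only for $\theta\lesssim1/\cN$. Its angular average is $O(\cN^{-3}\ln\cN)$ and can be neglected.

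A static amplitude fluctuation thus shifts the energy of each quasiparticle by $\eta_1$. It costs an energy $\frac12\cN M(q)|\eta_1(\bm q)|^2$, which defines the stiffness $M$. Eliminating $\eta_1$ gives $U=-1/\cN M(q)$, and hence
\begin{equation}
\lambda=\frac{2\varrho}{\cN}\av{\frac{\cos\theta}{M\big(2k_\mu\sin\frac\theta2\big)}} .
\label{lambda}
\end{equation}

\subsection{Amplitude stiffness}

With the Green function $G_{\bm k}=(\mi\nu-\xi_k\tau_3-\Delta\tau_1)^{-1}$, the stiffness is $-2/V$ plus the loop $\mathrm{tr}\,\tau_1G_{\bm k}\tau_1G_{\bm k+\bm q}$. We eliminate $V$ using the gap equation and find
\begin{equation}
M(q)=2\int\frac{\dif\nu\dif^3k}{(2\pi)^4}\left[\frac1D-\frac{\xi\xi'+\nu^2-\Delta^2}{DD'}\right].
\label{Mdef}
\end{equation}
Here $D=\xi^2+w^2$ and $w=(\nu^2+\Delta^2)^{1/2}$, and primed quantities are taken at $\bm k+\bm q$. At $q=0$ the bracket equals $2\Delta^2/D^2$, so $M(0)>0$.

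To do the momentum integral we set $2m=1$ for the rest of this section, and introduce $g=1/(\xi-\mi w)$. Then
\begin{equation}
\frac{\xi\xi'+\nu^2-\Delta^2}{DD'}=\frac{\nu^2}{w^2}\,\mathrm{Re}\,gg'^*+\frac{\Delta^2}{w^2}\,\mathrm{Re}\,gg'.
\end{equation}
We define $\alpha,\beta>0$ and $R$ by
\begin{equation}
\alpha^2-\beta^2=\mu,\quad 2\alpha\beta=w,\quad R=\alpha^2+\beta^2,
\end{equation}
so that $R=(\mu^2+w^2)^{1/2}$ and $g=1/[k^2+(\beta-\mi\alpha)^2]$. For $\mathrm{Re}\,\kappa,\mathrm{Re}\,\kappa'>0$ one has
\begin{equation}
\int\frac{\dif^3k/(2\pi)^3}{(k^2+\kappa^2)(|\bm k+\bm q|^2+\kappa'^2)}=\frac{1}{4\pi q}\arctan\frac{q}{\kappa+\kappa'}.
\end{equation}
With $p=q/2$ this gives
\begin{equation}
M=\int_0^\infty\!\frac{\dif\nu}{4\pi^2}\left[\frac1\beta-\frac{\nu^2}{w^2}\frac{\arctan(p/\beta)}{p}-\frac{\Delta^2}{w^2}\frac{\varphi}{2p}\right],
\label{M}
\end{equation}
where
\begin{equation}
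\varphi=\arctan\frac{p+\alpha}{\beta}+\arctan\frac{p-\alpha}{\beta}.
\end{equation}
Equations~(\ref{lineshape}), (\ref{lambda}) and (\ref{M}) determine the threshold response with no adjustable parameter.

\subsection{Sign of the coupling}

Positivity of $M$ would only give attraction in the $s$-wave channel. For a $p$-wave state the attraction must be stronger at small momentum transfer than at large. This is not evident from Eq.~(\ref{M}), whose last term decreases with $p$ near backscattering. We now show that $M$ nevertheless increases over the whole range $0<p\le k_\mu$, for every $\mu>0$.

Differentiating Eq.~(\ref{M}) gives
\begin{equation}
4\pi^2p^2\frac{\dif M}{\dif p}=\int_0^\infty\!\dif\nu\left[\frac{\nu^2}{w^2}h\Big(\frac p\beta\Big)+\frac{\Delta^2}{w^2}\frac{\varphi-p\,\partial_p\varphi}{2}\right],
\label{dM}
\end{equation}
where
\begin{equation}
h(t)=\int_0^t\frac{2t'^2\dif t'}{(1+t'^2)^2}\ge\frac{2t^3}{3(1+t^2)^2}.
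\end{equation}
Since $p^2\le\mu$ we have $\beta^2+p^2\le\alpha^2$, and so
\begin{equation}
h(p/\beta)\ge\frac{2p^3\beta}{3\alpha^4}=\frac{p^3w}{3\alpha^5}.
\label{bound1}
\end{equation}

For the second term, note that $\varphi\in(0,\pi)$ is the argument of
\begin{equation}
[\beta+\mi(p+\alpha)][\beta+\mi(p-\alpha)]=R-p^2+2\mi p\beta .
\end{equation}
The squared modulus of this number is $W^2=(\mu-p^2)^2+w^2$. It follows that
\begin{align}
\sin\varphi\cos\varphi&=2p\beta(R-p^2)/W^2,\nn\\
p\,\partial_p\varphi&=2p\beta(R+p^2)/W^2 .
\end{align}
Using $\varphi\ge\sin\varphi\cos\varphi$ and $W\ge w$, we obtain
\begin{equation}
\frac{\varphi-p\,\partial_p\varphi}{2}\ge-\frac{2p^3\beta}{w^2}=-\frac{p^3}{\alpha w}.
\label{bound2}
\end{equation}
Inserting Eqs.~(\ref{bound1}) and (\ref{bound2}) into Eq.~(\ref{dM}) gives
\begin{equation}
4\pi^2\frac{\dif M}{\dif p}\ge p\int_0^\infty\dif\nu\left[\frac{\nu^2}{3w\alpha^5}-\frac{\Delta^2}{\alpha w^3}\right].
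\end{equation}

The integrand is negative at small $\nu$, so we integrate its second term by parts. We have $\Delta^2/w^3=\partial_\nu(\nu/w)$ and $\partial_\nu\alpha=\nu/4\alpha R$, and the boundary terms vanish. Because $R\ge\alpha^2$,
\begin{equation}
\int_0^\infty\frac{\Delta^2\dif\nu}{\alpha w^3}=\int_0^\infty\frac{\nu^2\dif\nu}{4w\alpha^3R}\le\int_0^\infty\frac{\nu^2\dif\nu}{4w\alpha^5}.
\end{equation}
We conclude that
\begin{equation}
\frac{\dif M}{\dif p}\ge\frac{p}{48\pi^2}\int_0^\infty\frac{\nu^2\dif\nu}{w\alpha^5}>0 .
\label{monotone}
\end{equation}

Hence $F(x)=2\varrho/\cN M$ is a strictly increasing function of $x=\cos\theta$. Integrating Eq.~(\ref{lambda_l}) by parts with the help of Legendre's equation gives, for $l\ge1$,
\begin{equation}
\lambda_l=\frac12\int_{-1}^1\dif x\,F'(x)(1-x^2)\frac{P_l'(x)}{l(l+1)} .
\end{equation}
Now $P_1'=1$, while $|P_l'(x)|<l(l+1)/2$ for $l\ge2$ and $|x|<1$. Therefore
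\begin{equation}
\lambda>0,\qquad|\lambda_l|<\lambda\quad(l\ge2).
\label{main}
\end{equation}
This is our main result. At large $\cN$ the spin response has a pole below $2\Delta$ for every $\mu>0$, and this pole is the lowest state of odd $l$. In particular, the gap to spin excitations is strictly less than twice the quasiparticle gap.

\subsection{Interpretation of the bound state}

A quasiparticle at the minimum of the dispersion lowers its energy by depressing the pairing amplitude around it. A second quasiparticle is drawn into the depression. Scalar exchange binds fermions in a similar way in the Gross-Neveu model \cite{dhn}, and a related induced attraction has been proposed to pair the excess fermions of a polarised gas \cite{bulgac}. Fluctuations have also been reported to push the Higgs mode, a singlet, into the gap \cite{tian}.

The triplet exciton is undamped although the superfluid has gapless phonons. Phonons carry neither spin nor flavour, so any decay must leave behind two quasiparticles in the same internal state, with some total momentum $Q$. At $Q=0$ they must have odd $l$, and Eq.~(\ref{main}) shows that no lower state is available. For $Q\neq0$, the energy available to phonons is at most of order $E_b$, which restricts $Q$ to be of order $1/\cN^2$. The pair energy then changes by $O(Q^2)$, which cannot pay for a phonon energy linear in $Q$.

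Outside the window $|\omega-2\Delta|\lesssim E_b$ the ladder is a small correction, so the polarisability of Ref.~\cite{edge} is unchanged at leading order. For $\mu<0$ the minimum of $E_k$ is at $k=0$. The pair propagator is then finite at threshold and the binding mechanism is absent.

\subsection{Limiting cases and unitarity}
\label{sec:limits}

In the BCS limit we can compare with Ref.~\cite{kv}. Let $\zeta=2k_F|a_s|/\pi$. Setting $\Delta=0$ in Eq.~(\ref{dM}) and integrating by parts gives
\begin{equation}
\pi^2\frac{\dif M}{\dif p}=p\int_{k_F}^\infty\frac{\alpha^2\dif\alpha}{(\alpha^2-k_F^2+p^2)^2}.
\end{equation}
The gap equation fixes the leading constant of integration. With $s=\cos(\theta/2)$ we find
\begin{equation}
\frac{M}{2\varrho}=\frac1\zeta+\mathrm{const}-\frac s2\ln\frac{1+s}{1-s},
\end{equation}
apart from an exponentially narrow forward cone. Equation~(\ref{lambda}) becomes
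\begin{equation}
\lambda=\frac{\zeta^2}{\cN}\int_0^1\!\dif s\,(2s^4-s^2)\ln\frac{1+s}{1-s}=\frac{2(2+\ln2)}{15}\frac{\zeta^2}{\cN}.
\label{weak}
\end{equation}
At $\cN=1$ this is exactly the contribution $-F_1^a/3$ of the second-order Landau parameter, denoted $g_1^\omega$ in Ref.~\cite{kv}.

The complete two-component coupling, which is $-1/C$ in the notation of Ref.~\cite{kv}, also contains the Kohn-Luttinger term $(2\ln2-1)\zeta^2/5$ \cite{kl}. This has two interaction vertices and no flavour sum, so it is of order $1/\cN^2$. Thus in the BCS limit our leading order accounts for $82\%$ of the coupling at $\cN=1$, and the remainder is also attractive.

At the other end of the range, $0<\mu\ll\Delta$, expanding Eq.~(\ref{M}) gives
\begin{equation}
4\pi^2M\simeq\sqrt{\frac\Delta2}\left[I_{5/4}+\frac{7p^2}{3\Delta}I_{7/4}\right],
\end{equation}
where $I_n=\int_0^\infty(1+t^2)^{-n}\dif t$. Hence
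\begin{equation}
\lambda\simeq\frac{7\sqrt2\,I_{7/4}}{9\,\cN I_{5/4}^2}\Big(\frac\mu\Delta\Big)^{3/2}\approx\frac{0.67}{\cN}\Big(\frac\mu\Delta\Big)^{3/2},
\end{equation}
and the binding energy vanishes as $\mu^3$.

At unitarity the mean-field values are $\mu=0.591E_F$ and $\Delta=0.686E_F$ \cite{giorgini}. A short quadrature by hand is enough to estimate $\lambda$. We put $\nu=\Delta\sinh t$ in Eq.~(\ref{M}), use the trapezoidal rule with unit step, and sum the tail as a geometric series. This gives $M/2\varrho\approx1.05$ and $1.57$ at $\cos\theta=\sqrt{3/5}$ and $-\sqrt{3/5}$ respectively. The three-point Gauss rule for Eq.~(\ref{lambda}) then yields
\begin{equation}
\lambda\approx\frac{0.07}{\cN},\qquad E_b\approx\frac{0.01\,\Delta}{\cN^2},\qquad Z\approx\frac{0.15}{\cN}.
\label{numbers}
\end{equation}
The state is weakly bound but has a substantial weight, because $Z$ is linear in $\lambda$ whereas $E_b$ is quadratic.

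\section{The two-component unitary gas}
\label{sec:unitary}

\subsection{Near four dimensions}

We now set $\cN=1$ and $a_s^{-1}=0$, and use $\epsilon=4-d$ as the small parameter. We take two leading-order results from Nishida and Son \cite{ns}. First, a slowly varying static pair field $\Phi$, normalised so that $|\Phi|$ is the gap, has grand potential density
\begin{equation}
\Big(\frac{m}{2\pi}\Big)^2\left[\frac{|\nabla\Phi|^2}{8m\epsilon}+\frac{|\Phi|^3}{3}-\frac{\mu|\Phi|^2}{\epsilon}\right],
\label{NS}
\end{equation}
which is minimised at $\Delta=2\mu/\epsilon$. Second, for $k\sim k_0$ the quasiparticle energy, including its self-energy, is
\begin{equation}
E_k=\Delta+\frac{(k^2-k_0^2)^2}{8m^2\Delta},\qquad\frac{k_0^2}{2m}=2\mu=\epsilon\Delta .
\end{equation}
The second variation of Eq.~(\ref{NS}) gives the interaction due to amplitude exchange,
\begin{equation}
U(q)=-\Big(\frac{2\pi}{m}\Big)^2\frac{1}{\Delta\,(1+q^2/2k_0^2)}.
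\label{Yukawa}
\end{equation}

For momenta of order $k_0$, the quasiparticle kinetic energy and the potential energy $k_0^4U$ are both of order $\epsilon^2\Delta$. The exchanged boson has an energy of order $\epsilon\Delta$. Retardation and crossed exchanges are therefore smaller by a factor $\epsilon$, as are loop corrections to the vertex and the propagator. The phase vertex in Eq.~(\ref{vertices}) is also $O(\epsilon)$. At leading order the problem is thus the four-dimensional version of Eq.~(\ref{H2}), with the potential (\ref{Yukawa}). We must keep the dependence of $U$ on $|\bm k|$, since the wavefunction now has a width comparable to $k_0$.

Let $y=k^2/k_0^2$. The measure becomes $(m\epsilon\Delta/2\pi)^2y\dif y$ times an angular average, and
\begin{equation}
1+\frac{q^2}{2k_0^2}=\sqrt{yy'}\,(z-\cos\theta),\qquad z=\frac{y+y'+2}{2\sqrt{yy'}} .
\end{equation}
The zonal harmonics on the three-sphere are $\sin[(l+1)\theta]/\sin\theta$, and
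\begin{equation}
\frac{1}{z-\cos\theta}=2\sum_{l\ge0}r^{l+1}\frac{\sin(l+1)\theta}{\sin\theta},
\end{equation}
where $r=z-\sqrt{z^2-1}<1$. Writing $f=\sqrt y\,\psi$ and $E_b=b\,\epsilon^2\Delta$, we obtain in each partial wave the parameter-free equation
\begin{equation}
[(y-1)^2+b]f(y)=\int_0^\infty\dif y'\,K_l(y,y')f(y'),
\label{eigen}
\end{equation}
with $K_l=2r^{l+1}/(l+1)$. This kernel is bounded, and it becomes square integrable on division by $[(1+y^2)(1+y'^2)]^{1/2}$. The continuum therefore begins at $b=0$, and any state below it is discrete.

We show that there is such a state for $l=1$, where $K\equiv K_1=r^2$. The potential (\ref{Yukawa}) is negative everywhere in real space, so $K$ is positive semidefinite. The Cauchy-Schwarz inequality then gives
\begin{equation}
\av{f|K|f}\ge\frac{1}{K(1,1)}\Big(\int\dif y\,K(1,y)f(y)\Big)^2 .
\end{equation}
For some $b_0>0$ we take the trial function $f=K(y,1)/[(y-1)^2+b_0]$ and put $I=\int K(1,y)f(y)\dif y$. Then
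\begin{equation}
\av{f\left|(y-1)^2+b_0-K\right|f}\le I-\frac{I^2}{K(1,1)} .
\end{equation}
If $I>K(1,1)$ the right-hand side is negative, and there is an eigenstate with $b>b_0$.

For $y'=1$ and $1\le y\le9$ we have $z\le2$, so that $K(1,y)\ge K(1,1)=7-4\sqrt3$. Keeping only this interval,
\begin{equation}
\frac{I}{K(1,1)}\ge\frac{7-4\sqrt3}{\sqrt{b_0}}\arctan\frac{8}{\sqrt{b_0}} .
\end{equation}
The right-hand side exceeds one at $b_0=0.012$. To leading order in $\epsilon$ we therefore have
\begin{equation}
E_b=b\,\epsilon^2\Delta,\qquad b>0.012 .
\label{eps}
\end{equation}

The kernels $K_l$ are positive at every point and decrease with $l$. The lowest odd state thus has $l=1$, and its radial function has no nodes. Its overlap with the spin current, proportional to $\int yf\dif y$, is nonzero, so it appears as a pole of $\chi$.

\subsection{Near two dimensions}

In $d=2+\bar\epsilon$ the unitary gas is weakly coupled, with $\zeta$ replaced by $\bar\epsilon$ \cite{ns}. As in Sec.~\ref{sec:limits}, the second-order coupling is the sum of Eq.~(\ref{lambda}) at $\cN=1$ and the Kohn-Luttinger term. In two dimensions and for $q<2k_F$, the static polarisation is constant and the pair bubble is logarithmic \cite{erz}. The Kohn-Luttinger term therefore vanishes, and $M/2\varrho=1/\bar\epsilon+\ln(q/k_F)+\mathrm{const}$. Averaging over the Fermi circle gives
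\begin{equation}
\lambda=-\bar\epsilon^2\av{\cos\theta\,\ln\sin\tfrac\theta2}=\frac{\bar\epsilon^2}{2},
\end{equation}
so that $E_b=\pi^2\bar\epsilon^4\Delta/16$. The two-component unitary gas thus has the exciton at both ends of the interval $2<d<4$.

\section{Experimental considerations}
\label{sec:exp}

It is sufficient to dress one spin species, as proposed in Ref.~\cite{edge}. In a uniform gas the total momentum is conserved, so the spin-symmetric part of the field produces no resonance. Any resonance in the current of the dressed species comes from $\chi$. An oscillating magnetic field gradient \cite{sekino} probes the same function.

A sudden step in $\Delta A$ gives a clear signature. Since $\chi(0)=0$, the current that follows the step is
\begin{equation}
\Delta J(t)=-\frac{2\,\Delta A}{\pi}\int_0^\infty\frac{\dif\omega}{\omega}\,\mathrm{Im}\,\chi(\omega)\cos\omega t .
\end{equation}
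In mean-field theory it oscillates at $2\Delta$, with an amplitude that decays as $(N_\mu/2N)\sqrt{\pi/\Delta t}$ relative to the initial current. With Eq.~(\ref{continuum}) the continuum contribution instead decays as $t^{-3/2}$, and the pole leaves a persistent oscillation,
\begin{equation}
\Delta J(t)\to-Z\,\frac{N\Delta A}{2m}\cos\omega_xt .
\end{equation}
Its amplitude exceeds the mean-field envelope once $t>1/4\pi E_b$. A measurement of this amplitude gives $Z$ without the need to resolve $\omega_x$ from $2\Delta$.

If we extrapolate Eq.~(\ref{numbers}) to $\cN=1$, the oscillation retains about $15\%$ of the initial current at unitarity. For a gap of $5\,$kHz the binding energy is of order $50\,$Hz, and the time $1/4\pi E_b$ is about $0.25\,$ms. The gap should be uniform to within roughly $E_b$, which favours a box trap \cite{box}. Thermal quasiparticles and phonons will give the line a width, which we have not calculated.

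\section{Conclusion}
\label{sec:concl}

We have calculated the threshold response of a strongly interacting Fermi superfluid to a spin-asymmetric vector potential, including the interaction between the two fragments of a broken pair. At leading order in $1/\cN$ this interaction is the exchange of an amplitude fluctuation, and its $p$-wave part is attractive for every positive chemical potential. The mean-field divergence at $2\Delta$ is replaced by an undamped triplet exciton and a continuum that starts from zero. This establishes the exciton beyond the Fermi liquid regime, and Eqs.~(\ref{EbZ}), (\ref{lambda}) and (\ref{M}) give its energy and weight throughout the range $\mu>0$.

The same state occurs in the two-component unitary gas near four and near two dimensions. These expansions do not prove that it exists for two components at unitarity in three dimensions, but all three agree on its presence and its quantum numbers. They indicate that the strongest feature of the spin response measures a bound state of two quasiparticles, lying slightly below twice the gap.

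\end{document}
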